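\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\snfa}{\textup{\#NFA}}
\newcommand{\rnl}{\textup{\textsc{RelationNL}}}
\newcommand{\spanl}{\textup{\textsc{SpanL}}}
\newcommand{\ENUM}{\mathrm{ENUM}}
\newcommand{\COUNT}{\mathrm{COUNT}}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\#NFA Admits an FPRAS: A Short Proof by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arenas, Croquevielle, Jayaram and Riveros proved that there is a fully polynomial-time randomized approximation scheme (FPRAS) for $\snfa$, the problem of counting the words of length $n$ accepted by a non-deterministic finite automaton. We give a short proof of this theorem. The algorithm makes one pass over the unrolled automaton, drawing $k$ weighted words at each vertex and extending them by one symbol. Its output is an unbiased estimate of the count, and a direct induction bounds its relative variance by $(1+1/k)^n-1$, whatever the number of states. No intermediate estimate is required to be accurate.

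We also recover their full theorem on relations defined by non-deterministic logspace transducers. Each such relation has polynomial delay enumeration, an FPRAS, and an exactly uniform Las Vegas generator with preprocessing. The generator uses the FPRAS only as a black box.
\end{abstract}

\section{Introduction}

When a query has too many answers to write down, one may still want to list some of them, estimate how many there are, or pick one at random. In information extraction and graph databases, the answers can often be encoded as the words of a given length accepted by a non-deterministic finite automaton (NFA). Listing these words is easy. Counting them, the problem $\snfa$, is \#P-hard~\cite{AJ93}, and for more than twenty years the best approximation schemes ran in quasi-polynomial time~\cite{KSM95,GJKSM97}. Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR21} gave the first FPRAS. They also obtained efficient enumeration, approximate counting and uniform generation for every relation defined by a non-deterministic logspace transducer.

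Their algorithm keeps an estimate and a set of independent uniform samples at each vertex of the unrolled automaton. Every sample is built from scratch by a rejection sampler, which relies on the earlier samples being accurate for all subsets of states at once. Meel, Chakraborty and Mathur~\cite{MCM24} made this approach considerably faster.

The simplest proofs known to us follow a different approach, due to Meel and de Colnet~\cite{MdC24,MdC25}, in which samples are reused from one layer to the next. Each word is assigned a canonical run, and is retained at a vertex with a probability that approximates the inverse of the number of words reaching that vertex. These probabilities are computed from the samples themselves, by a median of means. One must then show that all of them are accurate, stop the algorithm if the sample sets grow too large, and handle the dependence between the probabilities and the samples. The last task is done by coupling the algorithm with an auxiliary random process. Meel, Mathur and de Colnet~\cite{MMdC26} recently extended the scheme to symbolic automata. They bound joint moments by conditioning on the sampling history, as we will, and they keep the estimated retention probabilities and the caps on the samples.

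In this paper, we show that these layers of the argument can be removed. We keep two ingredients from~\cite{MdC24,MdC25}: canonical runs, and a counting inequality about them (Lemma~\ref{lem:desc}). We replace the sampling rule by one that makes a \emph{fixed number} of draws at each vertex and shares the weight of the vertex equally among them. The running time is then polynomial on every execution, and every word has expected weight exactly one, however poor the intermediate estimates are. Thus the proof of the FPRAS has no accuracy invariant, no medians, no stopping rule and no auxiliary process. It consists of a second moment computation, which takes about a page, and one application of Chebyshev's inequality.

The sampling rule itself is classical. With one draw per vertex it is Chen's stratified version~\cite{Chen92} of Knuth's estimator for the size of a tree~\cite{Knuth75}. With several draws it is the resampling step of a particle filter~\cite{GSS93}, performed separately at each vertex. Second moments of particle estimators have been bounded through common ancestors before, for instance in~\cite{CDG11}. Our contribution is to apply this rule to the tree of canonical runs, and to observe that the counting inequality is just what is needed to bound its variance.

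\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:main} states the results. Section~\ref{sec:fpras} contains the FPRAS and its complete analysis. Section~\ref{sec:impl} derives the results on generation, enumeration and logspace classes, and Section~\ref{sec:concl} concludes. The standard translation of transducers into automata is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Words are over $\{0,1\}$, the empty word is $\lambda$, and $\log$ is the natural logarithm. An NFA is a tuple $A=(Q,\{0,1\},\Delta,I,F)$ with transitions $\Delta\subseteq Q\times\{0,1\}\times Q$, initial states $I$ and final states $F$. We write $\cL(A)$ for its language, $\cL_n(A)$ for $\cL(A)\cap\{0,1\}^n$, and $m$ for $|Q|$. The problem $\snfa$ is to compute $|\cL_n(A)|$ given $A$ and $0^n$.

\subsection{Relations and problems}

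We follow the conventions of~\cite{JVV86,ACJR21}. A problem is a relation $R\subseteq\{0,1\}^*\times\{0,1\}^*$, and the solutions of an input $x$ form the set $W_R(x)=\{y\mid (x,y)\in R\}$. Relations are decidable in polynomial time, and each comes with a polynomial $\ell$ such that all solutions of $x$ have length $\ell(|x|)$. Given $x$, the problem $\ENUM(R)$ is to list $W_R(x)$ without repetitions, $\COUNT(R)$ is to compute $|W_R(x)|$, and $\GEN(R)$ is to produce a uniformly random element of $W_R(x)$.

\subsection{Notions of efficiency}

An enumeration algorithm has \emph{polynomial delay} if it spends time polynomial in $|x|$ before its first output, between consecutive outputs, and after its last output.

An \emph{FPRAS} for a function $f$ takes $x$ and $\eps\in(0,1)$, runs in time polynomial in $|x|$ and $1/\eps$, and returns a number in $[(1-\eps)f(x),(1+\eps)f(x)]$ with probability at least $3/4$. We allow rational outputs; since $f(x)$ is an integer, rounding to the nearest integer at most doubles the error. By Hoeffding's inequality~\cite{Hoeffding63}, the median of an odd number $g$ of independent runs misses this interval with probability at most $e^{-g/8}$.

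A \emph{preprocessing polynomial-time Las Vegas uniform generator} (PPLVUG) for $\GEN(R)$ consists of two randomized algorithms~\cite{ACJR21}.
\begin{enumerate}
\item The preprocessing algorithm takes $x$ and $\delta\in(0,1)$, and runs in time polynomial in $|x|$ and $\log(1/\delta)$. It returns $\bot$ if $W_R(x)=\emptyset$. Otherwise it returns a string $\cD$, which is \emph{good} with probability at least $1-\delta$.
\item The generator takes $\cD$ and runs in time polynomial in $|\cD|$. If $\cD$ is good, it returns \textbf{fail} with probability at most $1/2$ and, conditioned on not failing, its output is exactly uniform on $W_R(x)$.
\end{enumerate}
Throughout, time bounds hold on every execution, and the only source of randomness is a fair coin.

\section{Logspace transducers: definitions and the main results}\label{sec:main}

An \emph{NL-transducer} is a non-deterministic Turing machine $M$ with a read-only input tape, a work tape of logarithmic length, and a one-way write-only output tape. We write $M(x)$ for the set of words output by its accepting runs on input $x$.

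\begin{definition}
The class $\rnl$ consists of the relations $R$ for which some NL-transducer $M$ satisfies $W_R(x)=M(x)$ for all $x$. The class $\spanl$ consists of the functions $x\mapsto|M(x)|$, where $M$ is an NL-transducer for which every $M(x)$ is finite.
\end{definition}

The following theorem and corollary are the results of~\cite{ACJR21} that we prove again.

\begin{theorem}\label{thm:main}
For every $R\in\rnl$, there are a polynomial delay algorithm for $\ENUM(R)$, an FPRAS for $\COUNT(R)$, and a PPLVUG for $\GEN(R)$.
\end{theorem}

\begin{corollary}\label{cor:spanl}
There is an FPRAS for each function in $\spanl$.
\end{corollary}

The substance of both lies in the next statement.

\begin{theorem}\label{thm:fpras}
There is an FPRAS for $\snfa$. For $n\ge1$, it performs $O(n^2m^3\eps^{-2})$ operations, each of which is an arithmetic operation on integers of $O(n\log(2mn/\eps))$ bits or a draw of that many random bits.
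\end{theorem}

For comparison, the running time stated in~\cite{MdC25,MMdC26} is $O(n^2m^3\log(nm)\eps^{-2})$ for constant failure probability. Our aim is simplicity, and we make no attempt to optimize the cost of the arithmetic.

\section{An FPRAS for \#NFA}\label{sec:fpras}

\subsection{An overview of the technique}

A word may have many runs, so counting runs does not count words. If we choose one run for each word and each end vertex in a consistent way, the chosen runs form a tree, and the task becomes one of counting nodes in that tree. The tree is exponentially large, so we explore it level by level, keeping a few weighted representatives at each vertex of the unrolled automaton.

The danger in such a method is to miss a node that has far more than its share of descendants. Here this cannot happen. A suffix that extends one word reaching a vertex $u$ extends all of them. Hence no single word reaching $u$ can account for more than a fraction $1/|\cL(u)|$ of the final count, where $\cL(u)$ is the set of these words.

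\subsection{The tree of canonical runs}

The case $n=0$ is trivial, so let $n\ge1$. We unroll $A$ into a graph with layers $0,\dots,n$. Layer $\alpha$ has a copy $q^\alpha$ of each state $q$, and each transition $(p,b,q)$ gives the edges $(p^\alpha,b,q^{\alpha+1})$ for $0\le\alpha<n$. In layer $0$ we keep only the initial states and merge them into a vertex $s$. In layer $n$ we keep only the final states and merge them into a vertex $t$. If $t$ is not reachable from $s$, the answer is $0$. Otherwise we delete the vertices not reachable from $s$, and order each layer arbitrarily.

For a vertex $v$, let $\cL(v)$ be the set of labels of the paths from $s$ to $v$. These sets are nonempty, and $\cL(t)=\cL_n(A)$.

\begin{definition}
A \emph{node} is a pair $(v,w)$ with $w\in\cL(v)$. Its \emph{type} is $v$ and its \emph{depth} is $|w|$. The root is $(s,\lambda)$. For $b\in\{0,1\}$, the \emph{parent} of a node $(v,wb)$ is $(u,w)$, where $u$ is the least vertex such that $w\in\cL(u)$ and $(u,b,v)$ is an edge.
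\end{definition}

The nodes form a tree, which has exactly $|\cL(v)|$ nodes of type $v$. Its paths from the root are the derivation runs of~\cite{MdC25}, and the next lemma is essentially their bound on runs with a common prefix.

\begin{lemma}\label{lem:desc}
A node of type $u$ has at most $|\cL(v)|/|\cL(u)|$ descendants of type $v$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of labels of the paths from $u$ to $v$. A descendant of $(u,w)$ of type $v$ has the form $(v,wz)$ with $z\in Z$, so there are at most $|Z|$ of them. The words $w'z$ with $w'\in\cL(u)$ and $z\in Z$ all lie in $\cL(v)$. They are pairwise distinct, because all words in $\cL(u)$ have the same length. Hence $|\cL(u)|\cdot|Z|\le|\cL(v)|$.
\end{proof}

\subsection{The algorithm}

The algorithm has an integer parameter $k\geq 1$. It assigns a weight $X_\sigma\ge0$ to each node $\sigma$, and stores only the nonzero weights. For a vertex $v$, we write
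\[
N(v)=\sum_{\sigma\text{ of type }v}X_\sigma .
\]

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1: Estimating $|\cL_n(A)|$}
\begin{enumerate}
\item Give the root weight $1$, and every other node weight $0$.
\item For $\alpha=0,\dots,n-1$, and for each vertex $u$ in layer $\alpha$ with $N(u)>0$, do the following $k$ times independently:
\begin{enumerate}
\item draw a node $\rho$ of type $u$, with probability $X_\rho/N(u)$;
\item add $N(u)/k$ to the weight of every child of $\rho$.
\end{enumerate}
\item Return $N(t)$.
\end{enumerate}
\end{minipage}}
\end{center}

Round $\alpha$ changes only the weights at depth $\alpha+1$. From now on, $X_\sigma$ and $N(v)$ denote final values. We first analyze the algorithm with exact draws, and implement the draws with coins in Section~\ref{sec:correct}.

\subsection{Bounding the variance}

Let $\rho$ be a node of type $u$ and depth $\alpha<n$. Let $D_\rho$ be the number of times it is drawn, and put $Y_\rho=D_\rho N(u)/k$. Since each node has only one parent, every child of $\rho$ ends with weight $Y_\rho$. We write $\E_\alpha$ for expectation conditioned on the rounds before round $\alpha$, which determine the weights at depth $\alpha$. The bracket $[\rho=\rho']$ is $1$ if $\rho=\rho'$ and $0$ otherwise.

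\begin{lemma}\label{lem:step}
Let $\rho,\rho'$ be nodes of depth $\alpha<n$, and let $u$ be the type of $\rho$. Then
\[
\E_\alpha[Y_\rho]=X_\rho
\qquad\text{and}\qquad
\E_\alpha[Y_\rho Y_{\rho'}]\le X_\rho X_{\rho'}+[\rho=\rho']\,\frac{X_\rho N(u)}{k}.
\]
\end{lemma}

\begin{proof}
If $N(u)=0$, then $X_\rho=Y_\rho=0$ and both claims hold. Otherwise $D_\rho$ is conditionally binomial with parameters $k$ and $\pi=X_\rho/N(u)$, which gives the first claim. If $\rho'$ has a different type, then $Y_\rho$ and $Y_{\rho'}$ are conditionally independent, and the second claim holds with equality. If $\rho'$ has type $u$, put $\pi'=X_{\rho'}/N(u)$. Summing over ordered pairs of draws gives
\[
\E_\alpha[D_\rho D_{\rho'}]=k(k-1)\pi\pi'+[\rho=\rho']\,k\pi ,
\]
and the second claim follows on multiplying by $(N(u)/k)^2$.
\end{proof}

Thus resampling creates positive correlation only between nodes with the same parent. We now add up this correlation along the tree.

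\begin{proposition}\label{prop:var}
For every vertex $v$ in layer $\alpha$,
\[
\E[N(v)]=|\cL(v)|
\qquad\text{and}\qquad
\E[N(v)^2]\le(1+1/k)^\alpha\,|\cL(v)|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:step}, each node has the same expected weight as its parent. So $\E[X_\sigma]=1$ for all $\sigma$, and the first claim follows.

For a node $\rho$ of type $u$, put $c(\rho)=\E[X_\rho N(u)]$. If $\sigma$ and $\tau$ are nodes of the same positive depth, possibly equal, with parents $\rho$ and $\rho'$, then Lemma~\ref{lem:step} gives
\[
\E[X_\sigma X_\tau]\le\E[X_\rho X_{\rho'}]+[\rho=\rho']\,\frac{c(\rho)}{k}.
\]
Iterating up to the root, whose weight is $1$, we obtain for all $\sigma,\tau$ of the same depth
\begin{equation}\label{eq:pair}
\E[X_\sigma X_\tau]\le1+\frac1k\sum_{\substack{\rho\text{ a proper ancestor}\\ \text{of both }\sigma\text{ and }\tau}}c(\rho).
\end{equation}

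We show by induction on $\alpha$ that every node $\sigma$ of depth $\alpha$ and type $v$ satisfies
\begin{equation}\label{eq:ind}
c(\sigma)\le(1+1/k)^\alpha\,|\cL(v)|.
\end{equation}
For the root, both sides equal $1$. Otherwise, let $\rho_0,\dots,\rho_{\alpha-1}$ be the proper ancestors of $\sigma$, where $\rho_i$ has depth $i$ and type $u_i$. Sum~\eqref{eq:pair} over the $|\cL(v)|$ nodes $\tau$ of type $v$. The left side becomes $c(\sigma)$. On the right side, Lemma~\ref{lem:desc} shows that $\rho_i$ contributes for at most $|\cL(v)|/|\cL(u_i)|$ choices of $\tau$. By the induction hypothesis,
\[
\frac{c(\sigma)}{|\cL(v)|}
\ \le\ 1+\frac1k\sum_{i=0}^{\alpha-1}\frac{c(\rho_i)}{|\cL(u_i)|}
\ \le\ 1+\frac1k\sum_{i=0}^{\alpha-1}\Big(1+\frac1k\Big)^i
\ =\ \Big(1+\frac1k\Big)^\alpha .
\]
This proves~\eqref{eq:ind}. Summing~\eqref{eq:ind} over the nodes $\sigma$ of type $v$ gives the second claim.
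\end{proof}

\subsection{Correctness and complexity}\label{sec:correct}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Run Algorithm~1 with $k=\lceil6n/\eps^2\rceil$. By Proposition~\ref{prop:var} and the inequality $e^z\le1/(1-z)$ for $z<1$,
\[
\frac{\operatorname{Var}(N(t))}{|\cL(t)|^2}\ \le\ (1+1/k)^n-1\ \le\ e^{\eps^2/6}-1\ \le\ \frac{\eps^2}{5}.
\]
By Chebyshev's inequality, the relative error of $N(t)$ exceeds $\eps$ with probability at most $1/5$. What remains is the implementation.

\emph{Operations.} There are at most $nmk$ draws. Represent a node $(u,w)$ by $u$ and the set $P(w)=\{p\mid w\in\cL(p)\}$. The pair $(v,wb)$ is a child of $(u,w)$ exactly when $u$ is the least element of $P(w)$ with a $b$-edge to $v$. So one scan of the at most $2m^2$ edges to the next layer finds all children, together with $P(w0)$ and $P(w1)$. Record each addition in Step~2(b) as a separate entry, stored at the type of the child. Drawing an entry in proportion to its value is the same as drawing a node in proportion to its weight. The entries at a vertex fall into at most $m$ groups, according to the vertex $u$ that produced them, and entries in one group have equal values. Hence a draw takes $O(m)$ operations. The total is $O(nmk\cdot m^2)=O(n^2m^3\eps^{-2})$.

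\emph{Size of the numbers.} By induction, the entries at depth $\alpha$ become integers when multiplied by $k^\alpha$. A node has at most $2m$ children, so the total weight at depth $\alpha$ is at most $(2m)^\alpha$. Thus the scaled weights are integers bounded by $(2mk)^n$, and each draw needs one uniform integer in $[0,K)$ for some $K\le(2mk)^n$.

\emph{Coins.} In place of that integer, take a uniform $h$-bit integer modulo $K$, where $h$ is least with $2^h\ge20\,nmk\,(2mk)^n$. This changes the distribution of one draw by at most $K/2^h$ in total variation, and that of the whole execution by at most $1/20$. The failure probability is therefore at most $1/5+1/20=1/4$.
\end{proof}

\section{Implications for the class \textsc{RelationNL}}\label{sec:impl}

We first treat generation and enumeration for the words of an NFA. Fix $A$ and $n$. For a word $w$ with $|w|\le n$, let $C(w)$ be the number of words in $\cL_n(A)$ with prefix $w$. Then $C(w)=C(w0)+C(w1)$ when $|w|<n$. Moreover, $C(w)=|\cL_{n-|w|}(A_w)|$, where $A_w$ is $A$ with its initial states replaced by the states reached on reading $w$. So we can test whether $C(w)>0$ by a reachability computation, and approximate $C(w)$ by Theorem~\ref{thm:fpras}.

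\subsection{Uniform generation}

In~\cite{ACJR21}, the generator is extracted from the data structure of the counting algorithm. Any FPRAS suffices, by a combination of two known ideas. As in Adleman's theorem~\cite{Adleman78}, one choice of random bits works for all prefixes at once. Once these bits are fixed the approximate counts are deterministic, and such counts yield exactly uniform samples~\cite{JVV86}. For the second step we use recursive upper bounds, as in~\cite{Huber06}.

\begin{proposition}\label{prop:gen}
There is a PPLVUG for generating a word of $\cL_n(A)$, given $A$ and $0^n$.
\end{proposition}

\begin{proof}
Put $\eps=1/(4n+5)$ and $\gamma=(1+\eps)/(1-\eps)=1+1/(2n+2)$.

\emph{Preprocessing.} Return $\bot$ if $C(\lambda)=0$. Otherwise choose an odd $g\ge8(n+\log(1/\delta))$ of that order of magnitude, and return $\cD=(A,0^n,r_1,\dots,r_g)$. Here the $r_i$ are independent random strings of polynomial length, each long enough for one run of the FPRAS with error $\eps$ on any of the inputs $(A_w,0^{n-|w|})$.

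For $|w|<n$, let $\widetilde C(w)$ be the median of the $g$ estimates of $C(w)$ obtained with the random bits $r_1,\dots,r_g$. For $|w|=n$, let $\widetilde C(w)=C(w)\in\{0,1\}$. Given $\cD$, the function $\widetilde C$ is deterministic and computable in polynomial time. Call $\cD$ good if
\[
(1-\eps)C(w)\le\widetilde C(w)\le(1+\eps)C(w)\qquad\text{for all $w$ with }|w|\le n.
\]
There are fewer than $2^n$ words with $|w|<n$, so $\cD$ is good with probability at least $1-2^ne^{-g/8}\ge1-\delta$.

\emph{Generation.} Let $B(w)=\lfloor\gamma^{n-|w|}\widetilde C(w)\rfloor$, and suppose that $\cD$ is good. For $|w|<n$,
\[
B(w0)+B(w1)\ \le\ \gamma^{n-|w|-1}(1+\eps)C(w)\ =\ \gamma^{n-|w|}(1-\eps)C(w)\ \le\ \gamma^{n-|w|}\widetilde C(w).
\]
The left side is an integer, so $B(w0)+B(w1)\le B(w)$. We can therefore assign to each $w$ an interval $J(w)$ of $B(w)$ integers. Let $J(\lambda)=[0,B(\lambda))$, let $J(w0)$ consist of the first $B(w0)$ elements of $J(w)$, and let $J(w1)$ consist of the next $B(w1)$. The intervals of the words of length $n$ are disjoint. Each is a singleton if the word is in $\cL_n(A)$, and empty otherwise.

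Let $H$ be the least power of two with $H\ge B(\lambda)$. The generator draws a uniform integer $j\in[0,H)$ and, starting from $\lambda$, descends through the intervals that contain $j$. It outputs the word of length $n$ that it reaches. If at some level no interval contains $j$, the attempt fails. An attempt evaluates $B$ at most $2n+1$ times, so it takes polynomial time whether or not $\cD$ is good.

If $\cD$ is good, an attempt outputs each word of $\cL_n(A)$ with probability exactly $1/H$, and outputs no other word. Since
\[
H<2B(\lambda)\le2\gamma^{n+1}C(\lambda)\le2\sqrt e\,C(\lambda)<4C(\lambda),
\]
it succeeds with probability greater than $1/4$. Returning the first success among three independent attempts preserves uniformity, and fails with probability less than $(3/4)^3<1/2$.
\end{proof}

\subsection{Enumeration}

The following argument is folklore.

\begin{proposition}\label{prop:enum}
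Given $A$ and $0^n$, the set $\cL_n(A)$ can be enumerated with polynomial delay.
\end{proposition}

\begin{proof}
Traverse the words $w$ with $|w|\le n$ and $C(w)>0$ depth first, and output those of length $n$. Every visited word is a prefix of an output. Hence only $O(n+1)$ reachability tests occur before the first output, between two outputs, or after the last.
\end{proof}

\subsection{From automata to transducers}

The last ingredient is the usual configuration graph construction, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:config}
For every NL-transducer $M$, one can compute from $x$, in polynomial time, an NFA $A^x$ with $\cL(A^x)=M(x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ define $R$, and let $n=\ell(|x|)$. Then $W_R(x)=\cL_n(A^x)$. Compute $A^x$, and apply Proposition~\ref{prop:enum}, Theorem~\ref{thm:fpras} and Proposition~\ref{prop:gen} to $(A^x,0^n)$.
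\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spanl}]
Let $A^x$ have $m$ states. As its language is finite, it accepts no word of length $m$ or more. So $|M(x)|=\sum_{n<m}|\cL_n(A^x)|$. Approximate each term within relative error $\eps$, using medians to make each failure probability at most $1/(4m)$, and add the results.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The variance bound uses the automaton only through Lemma~\ref{lem:desc}. It holds for any finite tree in which nodes of the same type have the same depth, and in which no node of type $u$ has more than $n_v/n_u$ descendants of type $v$, where $n_u$ and $n_v$ count the nodes of these types. We leave two questions. The first is whether an equally short argument gives the FPRAS for context-free grammars~\cite{MdC26}, where a sample is built from two earlier samples and the tree structure is lost. The second is whether the error probability $\delta$ of the preprocessing can be removed, while keeping both exact uniformity and a worst-case polynomial running time.

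\begin{thebibliography}{99}

\bibitem{Adleman78} L.~Adleman. Two theorems on random polynomial time. In \emph{FOCS}, 75--83, 1978.

\bibitem{AJ93} C.~\`Alvarez and B.~Jenner. A very hard log-space counting class. \emph{Theoret. Comput. Sci.} 107(1):3--30, 1993.

\bibitem{ACJR21} M.~Arenas, L.~A. Croquevielle, R.~Jayaram and C.~Riveros. \#NFA admits an FPRAS: Efficient enumeration, counting, and uniform generation for logspace classes. \emph{J. ACM} 68(6), Article 48, 2021. arXiv:1906.09226.

\bibitem{CDG11} F.~C\'erou, P.~Del Moral and A.~Guyader. A nonasymptotic theorem for unnormalized Feynman--Kac particle models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47(3):629--649, 2011.

\bibitem{Chen92} P.~C. Chen. Heuristic sampling: A method for predicting the performance of tree searching programs. \emph{SIAM J. Comput.} 21(2):295--315, 1992.

\bibitem{GSS93} N.~J. Gordon, D.~J. Salmond and A.~F.~M. Smith. Novel approach to nonlinear/non-Gaussian Bayesian state estimation. \emph{IEE Proc. F} 140(2):107--113, 1993.

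\bibitem{GJKSM97} V.~Gore, M.~Jerrum, S.~Kannan, Z.~Sweedyk and S.~Mahaney. A quasi-polynomial-time algorithm for sampling words from a context-free language. \emph{Inform. and Comput.} 134(1):59--74, 1997.

\bibitem{Hoeffding63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58(301):13--30, 1963.

\bibitem{Huber06} M.~Huber. Exact sampling from perfect matchings of dense regular bipartite graphs. \emph{Algorithmica} 44(3):183--193, 2006.

\bibitem{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43:169--188, 1986.

\bibitem{KSM95} S.~Kannan, Z.~Sweedyk and S.~Mahaney. Counting and random generation of strings in regular languages. In \emph{SODA}, 551--557, 1995.

\bibitem{Knuth75} D.~E. Knuth. Estimating the efficiency of backtrack programs. \emph{Math. Comp.} 29(129):121--136, 1975.

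\bibitem{MCM24} K.~S. Meel, S.~Chakraborty and U.~Mathur. A faster FPRAS for \#NFA. In \emph{PODS}, 2024. arXiv:2312.13320.

\bibitem{MdC24} K.~S. Meel and A.~de Colnet. An FPRAS for model counting for non-deterministic read-once branching programs. arXiv:2406.16515, 2024.

\bibitem{MdC25} K.~S. Meel and A.~de Colnet. Towards practical FPRAS for \#NFA: Exploiting the power of dependence. arXiv:2506.23561, 2025.

\bibitem{MdC26} K.~S. Meel and A.~de Colnet. \#CFG and \#DNNF admit FPRAS. In \emph{SODA}, 2026. arXiv:2406.18224.

\bibitem{MMdC26} K.~S. Meel, U.~Mathur and A.~de Colnet. Approximate counting for symbolic automata. arXiv:2611.37245, 2026. To appear in \emph{POPL} 2027.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:config}}\label{app}

A configuration of $M$ on input $x$ records the control state, the positions of the input and work heads, and the contents of the work tape. There are polynomially many configurations. The moves available from a configuration do not depend on the output written so far, and each move writes at most one output symbol. Call a move \emph{silent} if it writes none.

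The states of $A^x$ are the configurations, and its initial state is the initial configuration. There is a transition $(c,b,d)$ if $M$ can go from $c$ to $d$ by zero or more silent moves followed by one move that writes $b$. A state is final if zero or more silent moves lead from it to an accepting halting configuration. Both conditions can be decided in polynomial time by graph reachability.

Cutting an accepting run of $M$ after each move that writes a symbol gives an accepting run of $A^x$ on its output. Conversely, expanding the transitions of an accepting run of $A^x$ on $y$, and appending the final silent moves, gives an accepting run of $M$ with output $y$. Hence $\cL(A^x)=M(x)$. \qed

\end{document}
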